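\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tm}{T^{\mathrm{mix}}}
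\renewcommand{\rho}{\varrho}

\title[Expanders without cutoff]{Cayley expanders and anisotropic Ramanujan graphs without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cutoff on an expander is expected as soon as the graph is transitive, and is known for the simple random walk when the spectral radius is minimal. We show that both principles can fail for anisotropic walks. We construct reversible random walks on finite groups, with boundedly many generators and a uniform spectral gap, which have no cutoff. They yield Cayley expanders of logarithmic degree on which the simple random walk has no cutoff. We also construct Cayley expanders of bounded degree on which the varentropy of the simple random walk is of order $t^2$, the largest possible. Finally, we prove that the spectral condition given by Bordenave and Lacoin for cutoff of an anisotropic walk is the only one of its kind, which answers the questions left open in their paper. The conjecture of Peres for the simple random walk in bounded degree is not settled here.
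\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find out which properties of an expander force a random walk to reach equilibrium abruptly. All statements are asymptotic in the number $n$ of vertices, which tends to infinity along a subsequence.

\subsection*{Cutoff on transitive expanders.}
Let $P_n$ be a symmetric stochastic matrix on a set $V_n$ of size $n$, and let $\pi_n$ be the uniform measure. For $\gep\in(0,1)$ we set
$$
d_n(t):=\max_{x\in V_n}\|P_n^t(x,\cdot)-\pi_n\|_{\TV},\qquad \Tm_n(\gep):=\inf\{t: d_n(t)<\gep\},
$$
and we write $\rho_n$ for the norm of $P_n$ on functions of zero sum. We speak of an \emph{expander} when $\rho_n$ is bounded away from one, and of \emph{cutoff} when $\Tm_n(\gep)/\Tm_n(1-\gep)\to1$ for every $\gep$.

The simple random walk has cutoff on random regular graphs \cite{LS10} and on Ramanujan graphs \cite{LP}, but not on every expander of bounded degree \cite{LS11}. The counterexamples of \cite{LS11} are very inhomogeneous, and Peres has conjectured that cutoff holds on all \emph{vertex-transitive} expanders of bounded degree (see \cite{LPW,Oz,Sa}). Cutoff on groups has recently been studied in great generality for abelian groups \cite{BHS}, nilpotent groups \cite{HHS} and large random generating sets \cite{Zhu}. On the negative side, Pak observed that cutoff on a group is destroyed by allowing rare jumps to a uniformly chosen element (see \cite{CSC}). This produces a complete graph. Our first result is that symmetry and expansion do not suffice even when the degree is bounded.

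\begin{theorem}\label{th:cayley}
There exist $c>0$, an integer $d$, finite groups $G_n$ of order $n\to\infty$ and symmetric probability measures $\mu_n$ on $G_n$, each supported by at most $d$ elements, such that the associated random walks satisfy
\begin{equation}\label{nocut}
\rho_n\le 1-c\qquad\text{and}\qquad \Tm_n(c)\ge 1.04\ \Tm_n(1-c).
\end{equation}
There is also a sequence of simple Cayley graphs of degree $O(\log n)$ on which the simple random walk satisfies \eqref{nocut}.
\end{theorem}

Some of the generators have weights bounded from below, and these already produce the spectral gap. The others have weights of order $1/\log n$. These small weights are all that separates Theorem \ref{th:cayley} from a counterexample to the conjecture, and we have not been able to remove them. A proof of the conjecture will thus have to use a lower bound on the transition probabilities, and not only a bound on the degree.

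\subsection*{Concentration of information.}
The main approach to the conjecture is entropic \cite{Oz,Sa}. For the simple random walk $(X_t)$ on a Cayley graph, started from the unit $e$, the \emph{varentropy} is
$$
\mathcal V_n(t):=\mathrm{Var}\big(\log P^t_n(e,X_t)\big).
$$
By \cite{Sa}, cutoff on expanders of bounded degree is equivalent to $\mathcal V_n(t)=o(t^2)$ at the times $t=\Tm_n(\gep)$. On a fixed infinite group the estimate $o(t^2)$ follows from the Shannon--McMillan--Breiman theorem. The natural plan, put forward in \cite{Sa}, is to prove a bound on $\mathcal V_n(t)$ valid at all times on all transitive expanders. Such a bound exists for conjugacy-invariant walks \cite{HHPS}. We show that on expanders nothing can be added to the trivial estimate $\mathcal V_n(t)\le (t\log d)^2$.

\begin{theorem}\label{th:var}
There exist $c>0$, an integer $d$, simple $d$-regular Cayley graphs with $\rho_n\le1-c$, and times $t_n\to\infty$, such that $\mathcal V_n(t_n)\ge c\,t_n^2$.
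\end{theorem}

Here the walk is the simple one and the degree is bounded. The times $t_n$ are much smaller than the mixing time, so the theorem does not decide whether these graphs have cutoff.

\subsection*{Cutoff on anisotropic Ramanujan graphs.}
We turn to the second mechanism, in the setting of \cite{BL}. Fix $d\ge3$ and an involution $i\mapsto i^*$ of $[d]$. A \emph{Schreier graph} on $V_n$ is a family of permutations $x\mapsto x\cdot i$, $i\in[d]$, where $i^*$ acts as the inverse of $i$. Loops are allowed. Let $\Delta$ be the set of probability vectors $\bp$ on $[d]$ with $p_i=p_{i^*}>0$. The $\bp$-anisotropic walk moves from $x$ to $x\cdot i$ with probability $p_i$. We write $\rho_{n,\bp}$ and $\Tm_{n,\bp}$ for its spectral radius and mixing time, and $\rho_\bp$ and $\fh(\bp)$ for the spectral radius and entropy rate of the same walk on the $d$-regular tree. The Alon--Boppana bound states that $\liminf\rho_{n,\bp}\ge\rho_\bp$. A sequence of Schreier graphs has the Ramanujan property $\fR(\bp)$ if $\rho_{n,\bp}\to\rho_\bp$.

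Bordenave and Lacoin attach to each $\bp\in\Delta$ a vector $\bp'\in\Delta$, recalled in Section \ref{sec:tree}, which equals $\bp$ only when $\bp$ is uniform.

\begin{theorema}[\cite{BL}]\label{th:BL}
If $\fR(\bp')$ holds, then $\Tm_{n,\bp}(\gep)/\log n\to1/\fh(\bp)$ for every $\gep\in(0,1)$.
\end{theorema}

They predicted that the conclusion fails if $\fR(\bp')$ is replaced by $\fR(\bp)$, and asked whether the properties $\fR(\bq)$, $\bq\in\Delta$, can be told apart at all. The next result is a converse to Theorem \ref{th:BL}.

\begin{theorem}\label{th:aniso}
Let $\bp\in\Delta$ and let $\cK$ be a compact subset of $\Delta\setminus\{\bp'\}$. There exist $\gep,\kappa>0$ and a sequence of Schreier graphs which satisfies $\fR(\bq)$ for every $\bq\in\cK$, and for which
$$
\Tm_{n,\bp}(1-\gep)\le(1+\kappa)\frac{\log n}{\fh(\bp)},\qquad \Tm_{n,\bp}(\gep)\ge(1+2\kappa)\frac{\log n}{\fh(\bp)} .
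$$
\end{theorem}

Thus, for compact $\cK\subset\Delta$, the properties $\fR(\bq)$, $\bq\in\cK$, imply cutoff for the $\bp$-anisotropic walk if and only if $\bp'\in\cK$. We obtain the prediction of \cite{BL} in a stronger form, and a positive answer to their questions (A) and (B).

\begin{corollary}\label{cor}
If $\bp\in\Delta$ is not uniform, then $\fR(\bp)$ does not imply cutoff for the $\bp$-anisotropic walk. For any distinct $\bp,\bq\in\Delta$, some sequence of Schreier graphs satisfies $\fR(\bp)$ and not $\fR(\bq)$.
\end{corollary}

\subsection*{Organization of the paper}
Section \ref{prel} collects the results that we borrow. Theorems \ref{th:cayley}, \ref{th:var} and \ref{th:aniso} are proved in Sections \ref{sec:cayley}, \ref{sec:var} and \ref{sec:aniso}, which can be read independently.

\subsection*{Notation}
We write w.h.p.\ for ``with probability tending to one'', and $c,C$ for positive constants which do not depend on $n$. The product in a semidirect product $V\rtimes K$ is $(v,k)(v',k')=(v+kv',kk')$, and $V$ and $K$ are viewed as subgroups.

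\section{Preliminaries}\label{prel}

\subsection{Elementary bounds}
Let $\nu$ and $\pi$ be probability measures on a finite set. For any set $S$ we have $\|\nu-\pi\|_{\TV}\ge\nu(S)-\pi(S)$. In the other direction, if $\nu$ and a probability measure $\nu'$ both dominate a measure of mass $m$, then
\begin{equation}\label{overlap}
\|\nu-\pi\|_{\TV}\le 1-m+\|\nu'-\pi\|_{\TV}.
\end{equation}
If $P$ and $P'$ are symmetric stochastic matrices with $P\ge cP'$ entrywise, then $P=cP'+(1-c)P''$ with $P''$ a contraction. Hence, on any common invariant subspace,
\begin{equation}\label{compare}
1-\|P\|\ge c\,(1-\|P'\|).
\end{equation}

\subsection{Sources of expanders}\label{sec:sources}
We use the following results.
\begin{itemize}
\item[(E1)] The simple random walk on non-bipartite $d$-regular Ramanujan graphs has cutoff at time $\frac{d}{d-2}\log_{d-1}n$ \cite{LP}.
\item[(E2)] Let $\Gamma\le \mathrm{GL}_m(\dZ[1/5])$ be generated by a finite symmetric set, and assume that its Zariski closure is connected and perfect. Then the Cayley graphs of its reductions modulo large primes have a uniform spectral gap \cite{SGV}.
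\item[(E3)] If $\cR$ is a finitely generated unital ring, then $\mathrm{EL}_3(\cR)$ has property (T) \cite{EJ}, and the pair $(\cR^2\rtimes\mathrm{EL}_2(\cR),\cR^2)$ has relative property (T) \cite{Ka}. Consequently $(\cR^3)^D\rtimes \mathrm{EL}_3(\cR)$ has property (T) for every $D\ge1$.
\item[(E4)] For uniformly random Schreier graphs (with $n$ even, and with perfect matchings for the letters $i=i^*$), $\rho_{n,\bq}\to\rho_\bq$ in probability for each $\bq\in\Delta$ \cite{BC}.
\end{itemize}

\subsection{The anisotropic walk on the tree}\label{sec:tree}
Let $\cT$ be the set of reduced words on $[d]$, those in which $i$ is never followed by $i^*$. It is a group and a tree rooted at the empty word $e$. We denote by $|w|$ the length, or \emph{level}, of $w$. The \emph{descendants} of $w$ are the words which have $w$ as a prefix, including $w$. Let $\cP_\bp$ be the kernel of the anisotropic walk $(\cX_t)$, with $\cX_0=e$. For a vector $r$ we set $r(i_1\cdots i_k)=r_{i_1}\cdots r_{i_k}$.

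The following facts can be found in \cite[Section 5.3]{BL} and \cite{Le}. There are $*$-invariant vectors $a=a_\bp$ and $b_\bp$ in $(0,1)^d$, continuous in $\bp$, such that $a(w)$ is the probability that $\cX$ ever visits $w$, and
\begin{equation}\label{green}
\sum_{t\ge0}\rho_\bp^{-t}\,\cP^t_\bp(e,w)=C_\bp\, b_\bp(w),\qquad C_\bp<\infty .
\end{equation}
Both $r=a_\bp$ and $r=b_\bp^2$ satisfy $\sum_i r_i/(1+r_i)=1$. The vector $\bp'$ is the unique one with $b_{\bp'}^2=a_\bp$.

The walk has positive speed and converges to an infinite word $\xi$. This word begins with $i_1\cdots i_k$ with probability $a(i_1\cdots i_k)/(1+a_{i_k})$. In particular
\begin{equation}\label{spheres}
\sum_{|w|=k}a(w)\le2,
\end{equation}
and the letters of $\xi$ form an irreducible Markov chain with transitions
\begin{equation}\label{markov}
\Pi_a(i,j)=\frac{a_j(1+a_i)}{1+a_j}\,\ind_{\{j\ne i^*\}} .
\end{equation}
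Finally, the Green length $\ell(w):=-\log a(w)$ satisfies $\dE[\ell(\cX_t)]/t\to\fh(\bp)$, see \cite{BHM}.

\begin{proof}[Proof of Corollary \ref{cor} from Theorem \ref{th:aniso}]
For the first claim take $\cK=\{\bp\}$. For the second we check that $\bq=\tilde\bp'$ for some $\tilde\bp\in\Delta$. Set $r=b_\bq^2$ and $\tilde p_i=\lambda r_i/(1-r_i^2)$, where $\lambda$ normalizes. Then $1-\sum_i\tilde p_ir_i=\lambda\sum_ir_i/(1+r_i)=\lambda$, while $\tilde p_j(r_j^{-1}-r_j)=\lambda$ for each $j$. This says that $w\mapsto r(w)$ is $\cP_{\tilde\bp}$-harmonic away from $e$. It equals one at $e$ and vanishes at infinity, so $r=a_{\tilde\bp}$ and $\tilde\bp'=\bq$. Apply Theorem \ref{th:aniso} to $\tilde\bp$ with $\cK=\{\bp\}$. By Theorem \ref{th:BL}, the resulting sequence does not satisfy $\fR(\bq)$.
\end{proof}

\section{Cayley expanders: proof of Theorem \ref{th:cayley}}\label{sec:cayley}

\subsection{Notation}
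Let $\dH(R)$ be the ring of Hamilton quaternions over $R$, and $\cA=\{1\pm2\mathbf i,1\pm2\mathbf j,1\pm2\mathbf k\}$. A word on $\cA$ is reduced if no letter is followed by its conjugate. Let $q\equiv1 \pmod{20}$ be a large prime and set
$$
\tau:=\log_5q,\qquad V:=\dH(\dF_q)\simeq M_2(\dF_q),\qquad K:=\mathrm{SL}_2(\dF_q)\subset V,\qquad G:=V\rtimes K,
$$
where $K$ acts by left multiplication. The determinant is the quaternion norm, and $\#G\sim q^7$. We use two facts from \cite{LPS}. The product of a reduced word is not divisible by $5$ in $\dH(\dZ)$. The elements $\alpha/\sqrt5$, $\alpha\in\cA$, define a non-bipartite $6$-regular Ramanujan Cayley graph of $K/\{\pm1\}$.

Let $\kappa$ be the law of $\pm\alpha\beta/5$, where the sign and $\alpha,\beta\in\cA$ are independent and uniform. A product of such elements can be written $\pm5^{-m}\alpha_1\cdots\alpha_{2m}$ with $\alpha_1\cdots\alpha_{2m}$ reduced, and we call $m$ its \emph{height}. Under the $\kappa$-walk, the reduced word performs a simple random walk on the $6$-regular tree observed at even times. Hence the height at time $t$ is w.h.p.\ $(2/3+o(1))t$. Since the sign is uniform, (E1) implies that
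\begin{equation}\label{Kmix}
\text{the $\kappa$-walk on $K$ has cutoff at time }\tfrac94\,\tau .
\end{equation}

Set $D=300$, $k=600$ and $B=\lceil q^{1/6000}\rceil$. A \emph{lamp} is a random integer $\zeta=\sum_{j=0}^{D-1}\epsilon_jB^j$, where the digits $\epsilon_j$ are independent and uniform in $\{-1,0,1\}$. We have $|\zeta|\le q^{1/20}$, and we view $\zeta$ as an element of $V$. Let $\mu_0$ be the law of
$$
(\zeta,1)(0,\gamma)(\zeta',1)=(\zeta+\gamma\zeta',\gamma),
$$
where $\zeta,\zeta'$ are lamps, $\gamma$ has law $\kappa$, and all three are independent. Given $g_1,\dots,g_k\in K$, to be chosen later, we define
$$
\mu:=(1-\varpi)\mu_0+\frac{\varpi}{2k}\sum_{i=1}^k(\delta_{g_i}+\delta_{g_i^{-1}}),\qquad \varpi:=\frac{4k}{M+4k},\qquad M:=144\cdot9^D\lceil\tau\rceil .
$$
This measure is symmetric, its support has bounded size, and $\varpi$ is of order $1/\tau$. The steps drawn from the second term are called \emph{rare}. We denote the walk started from the unit by $X_t=(b_t,K_t)$.

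\subsection{Proof strategy}
Without rare steps, $b_t$ is the reduction of a short vector in a lattice of controlled index, and this keeps the walk away from equilibrium until time $2.5\tau$. A rare step destroys this arithmetic structure. A bounded number of them make $b_t$ uniform very early, and it only remains to wait for $K_t$, which takes time $2.25\tau$. Both scenarios have probability bounded from below. The use of rare steps comes from Pak's example, but ours carry only a bounded amount of randomness. The margin between $2.25$ and $2.5$ is due to the Ramanujan property.

\subsection{The spectral gap}
Let $\Gamma$ be the subgroup of $\dH(\dZ[1/5])\rtimes\dH(\dZ[1/5])^\times$ generated by the translation by $1$ and the elements $\pm\alpha\beta/5$. Its linear part contains a non-abelian free group, so it is Zariski dense in the norm one group $\mathrm{SL}_1(\dH)$. The translations in $\Gamma$ contain the additive span of the linear part. Hence the Zariski closure of $\Gamma$ is $\dH\rtimes\mathrm{SL}_1(\dH)$, which is connected and perfect.

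The reduction of $\Gamma$ modulo $q$ is $G$. Indeed its linear part is $K$, because it contains $-1$ and the Ramanujan graph is connected and non-bipartite, and $K$ spans $V$. The measure $\mu$ gives mass at least $c$ to the unit and to each generator of $\Gamma$. By (E2) and \eqref{compare}, we get $\rho_n\le1-c$, whatever $g_1,\dots,g_k$ are.

\subsection{The walk without rare steps}

\begin{proposition}\label{slow}
For any $g_1,\dots,g_k$ we have $d_n(\lfloor2.5\tau\rfloor)\ge c$.
\end{proposition}

\begin{proof}
Let $t=\lfloor2.5\tau\rfloor$. With probability at least $c$ there is no rare step up to time $t$, and we condition on this event. The walk is then the reduction modulo $q$ of a walk on $\Gamma$, for which we use the same notation. We have $b_t=\sum_{s=1}^t(K_{s-1}\zeta_s+K_s\zeta'_s)$. Since each $K_s$ has norm one, the Euclidean length of $b_t$ is at most $2tq^{1/20}$.

For $\gamma=\pm5^{-m}\alpha_1\cdots\alpha_{2m}$ of height $m$, set $\gamma_j=5^{-j}\alpha_1\cdots\alpha_{2j}$ and
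$$
\Lambda_\gamma:=\sum_{j=0}^m\gamma_j\,\dH(\dZ).
$$
The index of $\gamma_j\dH(\dZ)$ in $\gamma_j\dH(\dZ)+\gamma_{j+1}\dH(\dZ)$ is the size of the image of left multiplication by $\alpha_{2j+1}\alpha_{2j+2}$ on $\dH(\dF_5)\simeq M_2(\dF_5)$. This matrix is singular, so the index is at most $25$. Therefore $[\Lambda_\gamma:\dH(\dZ)]\le25^m$.

The walk on the $6$-regular tree visits a given vertex at distance $l$ with probability $5^{-l}$. By a union bound, w.h.p.\ it never backtracks by more than $\sqrt t$ levels up to step $2t$. Let $r=\lceil\sqrt t\rceil$. On this event each $K_s$, $s\le t$, is a prefix $\gamma_j$ of $K_t$ multiplied by an element of height at most $r$. Thus $b_t\in5^{-r}\Lambda_{K_t}$.

W.h.p.\ the height of $K_t$ is at most $m=(5/3+o(1))\tau$, which leaves $O(25^m)$ possible values for $K_t$. For each of them, the lattice $5^{-r}\Lambda_{K_t}$ is a union of at most $25^m5^{4r}$ cosets of $\dH(\dZ)$, and each coset has $O(t^4q^{1/5})$ points of length at most $2tq^{1/20}$. So w.h.p.\ $X_t$ belongs to a fixed set of size
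$$
5^{4m}q^{1/5+o(1)}=q^{20/3+1/5+o(1)}=o(q^7).
$$
This proves the proposition.
\end{proof}

\subsection{The walk with rare steps}
Set $u=\lfloor\tau/12000\rfloor$, so that $2ku\le\tau/10$. We first show that $u$ ordinary steps, multiplied by a uniform element of $K$, have small Fourier coefficients. For a probability measure $\nu$ on $V$ and $\xi\in V$, we write $\hat\nu(\xi)=\sum_v\nu(v)\psi(\mathrm{tr}(\xi v))$, where $\psi(x)=e^{2\pi ix/q}$.

\begin{lemma}\label{hash}
Consider $u$ steps of law $\mu_0$. Condition on their linear parts, and assume that the successive products $1=\gamma_0,\gamma_1,\dots,\gamma_u$ reach a height at least $u/2$. Let $\nu$ be the conditional law of $b_u$, and let $A$ be uniform in $K$. Then for every $\xi\ne0$,
$$
\dE_A\big[|\hat\nu(\xi A)|^2\big]\le q^{-1/120}.
$$
\end{lemma}

\begin{proof}
Let $Y$ be the difference of two conditionally independent copies of $b_u$, viewed as a rational quaternion. The left-hand side equals $\dE[\psi(\mathrm{tr}(Y\xi A))]$.

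For any nonzero $N\in V$ we have $|\dE_A[\psi(\mathrm{tr}(NA))]|\le1/q$. Indeed, $\mathrm{tr}(NA)$ involves some column of $A$ through a nonzero linear form $f$. Given the other column $x$, that column is uniform on a line of direction $x$. So the conditional average vanishes unless $f(x)=0$, which has probability $1/(q+1)$.

The quaternion $5^uY$ is integral, and its norm is at most $(4u5^uq^{1/20})^2<q$. Hence $Y$ is invertible modulo $q$ unless $Y=0$. The left-hand side is therefore at most $\dP(Y=0)+1/q$.

Write $Y=\sum_jB^jY_j$, where $Y_j$ collects the digits of index $j$. The $Y_j$ are independent. The coordinates of $5^uY_j$ are integers of absolute value at most $4u5^u<B$. So $Y=0$ forces $Y_j=0$ for all $j$.

For each $m\le\lceil u/2\rceil$, $m\ge1$, pick a time $s_m$ at which $\gamma_{s_m}$ has height $m$. The denominator of $\gamma_{s_m}$ is exactly $5^m$. Considering the largest index at which two sequences differ, we see that $(\epsilon_m)\mapsto\sum_m\epsilon_m\gamma_{s_m}$ is injective on sequences with values in $\{-1,0,1\}$. Conditioning on all the other digits, we get $\dP(Y_j=0)\le3^{-u/2}$. Thus
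$$
\dP(Y=0)\le3^{-Du/2}\le Cq^{-(\log_53)/80},
$$
and we conclude because $\log_53>2/3$.
\end{proof}

\begin{proposition}\label{fast}
There are $g_1,\dots,g_k$, outside the support of $\kappa$, such that $d_n(\lfloor2.4\tau\rfloor)\le1-c$.
\end{proposition}

\begin{proof}
Let $t=\lfloor2.4\tau\rfloor$, and cut the first $2ku$ steps into consecutive windows $I_1,I_1',\dots,I_k,I'_k$ of length $u$. Let $\cE$ be the event that each $I_i$ contains exactly one rare step, that this step is $g_i$, and that there is no other rare step up to time $t$. Then
$$
\dP(\cE)\ge(u\varpi/2k)^k(1-\varpi)^t\ge c.
$$
By \eqref{overlap}, it suffices to prove that the law of $X_t$ given $\cE$ is at distance $o(1)$ from uniform. We show that this holds on average when the $g_i$ are independent and uniform in $K$.

Condition on $\cE$, on the times of the rare steps, and on the linear parts of the ordinary steps up to time $2ku$. W.h.p.\ every window $I_i'$ satisfies the assumption of Lemma \ref{hash}. Let $\nu_i$ be the corresponding measure, and let $A_i$ be the value of the linear part at the beginning of $I'_i$. Over the choice of $g_1,\dots,g_k$, the $A_i$ are independent and uniform, and the $\nu_i$ do not depend on this choice. Given the $g_i$, the vector $b_{2ku}$ is a sum of independent terms, which include $A_iZ_i$ with $Z_i$ of law $\nu_i$. By Cauchy--Schwarz and Parseval, the mean square total variation distance between its law and the uniform law on $V$ is at most
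$$
\sum_{\xi\ne0}\prod_{i=1}^k\dE\big[|\hat\nu_i(\xi A_i)|^2\big]\le q^4q^{-k/120}=q^{-1}.
$$

Let $(b',K')$ be the product of the remaining steps, so that $X_t=(b_{2ku}+K_{2ku}b',K_{2ku}K')$. Up to an error $o(1)$, the first coordinate is uniform and independent of $K'$. There are at least $2.3\tau-1$ remaining steps, so $K'$ is at distance $o(1)$ from uniform by \eqref{Kmix}. Finally, w.h.p.\ no $g_i$ lies in the support of $\kappa$.
\end{proof}

\subsection{Conclusion}
Since $2.5/2.4>1.04$, Propositions \ref{slow} and \ref{fast} give \eqref{nocut}, after decreasing $c$.

It remains to obtain a simple random walk. The weights $w(s):=(M+4k)\mu(s)$ are even integers. We have $\mu_0(v,\gamma)\le3^{-D}\kappa(\gamma)\le3^{-D}/12$, with equality at the unit, so $w$ is maximal at the unit. Let $m=w(e)+1$. For each $s$ choose a set $A_s=-A_s=A_{s^{-1}}\subset\dZ/m\dZ\setminus\{0\}$ of size $w(s)$. The pairs $(s,z)$ with $z\in A_s$ define a simple Cayley graph of $G\times\dZ/m\dZ$, of degree $M+4k=O(\log n)$.

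The simple random walk on this graph projects to the $\mu$-walk, so Proposition \ref{slow} applies to it. A step which projects to the unit makes the second coordinate uniform up to an error $1/m$. Hence the distance to equilibrium at time $t$ exceeds that of the $\mu$-walk by at most $(1-\mu(e))^t+1/m$, and Proposition \ref{fast} applies as well. On functions with zero sum along the second coordinate, the norm of the walk is at most $1-\mu(e)+\mu(e)/(m-1)\le1-c$. This gives the spectral gap. \qed

\section{Large varentropy: proof of Theorem \ref{th:var}}\label{sec:var}

\subsection{Proof strategy}
The information carried by a lamplighter walk is governed by the range of the lamplighter (see \cite{Er,BZ}). On a cylinder of cross-section $\sqrt t$, the range at time $t$ is of order $t$ and is not concentrated. A lamplighter group over a cylinder is far from being an expander. We add generators which turn it into one of Kassabov's expanders \cite{Ka}, and each use of these generators changes the relevant dimension by a bounded amount only.

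\subsection{Notation}
Let $r$ be a large integer, $t=r^4$ and $N=r^7$. Let $D$ be a large constant, fixed below. On $\dF_2^N=\dF_2[x]/(x^N-1)$, let $S$ be multiplication by $x$ and let $E$ be the rank one projection on the constant coefficient. These two matrices generate the ring $M_N(\dF_2)$. Hence $K:=\mathrm{GL}_{3N}(\dF_2)$ is generated by the $18$ block elementary involutions $e_{ij}(M)$, where $i\ne j\in[3]$ and $M\in\{I,S,E\}$. We set
$$
v_0=(1,0,0)\in(\dF_2^N)^3,\qquad U=(\dF_2v_0)^D,\qquad y=\mathrm{diag}(S,S,S),\qquad G=\big((\dF_2^N)^3\big)^D\rtimes K.
$$
Our generators are the $18$ \emph{elementary} ones, together with the \emph{shifts} $\zeta y^m\zeta'$, where $\zeta,\zeta'\in U$ and $m\in\{\pm1,\pm r,\pm r^2\}$. The degree is $d=6\cdot4^D+18$, and we put $\gep=18/d$.

The group $G$ is a quotient of $(\cR^3)^D\rtimes\mathrm{EL}_3(\cR)$, where $\cR$ is the free algebra on two generators over $\dF_2$. The standard generators of that group are mapped to the $e_{ij}(M)$ and to $U$, and each element of $U$ is a product of two shifts. By (E3), the second eigenvalue is bounded away from $1$. The relation $[e_{12}(I),e_{23}(I)]=e_{13}(I)$ has length five, so the smallest eigenvalue is bounded away from $-1$. Thus $\rho_n\le1-c$.

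\subsection{The span of the lamps}
Write $X_s=(b_s,K_s)$ with $K_s=k_1\cdots k_s$. Given $k_1,\dots,k_t$, the vector $b_t$ is uniform on $W^D$, where $W$ is the span of the vectors $K_{s-1}v_0$ and $K_sv_0$ over all shift steps $s\le t$.

\begin{lemma}\label{span}
There is an absolute constant $c_0>0$ with the following property. For $\delta>0$, $D\ge2$ and $r$ large enough,
$$
\dP\big(\dim W\ge(c_0-2\gep)t\big)\ge\tfrac23,\qquad \dP\big(\dim W\le(6\delta+9\gep)t\big)\ge c(\delta)>0 .
$$
\end{lemma}

\begin{proof}
Let $H$ be the number of elementary steps. W.h.p.\ $H\le2\gep t$. Replace each step $e_{ij}(E)$ by the identity, and denote by $k'_s$, $K'_s$ and $W'$ the resulting objects. We have
$$
K_s-K'_s=\sum_{j\le s}K_{j-1}(k_j-k'_j)k'_{j+1}\cdots k'_s .
$$
The images of all these matrices lie in one space of dimension at most $H$. Hence $|\dim W-\dim W'|\le H$.

The $k'_s$ commute with $y$. So $K'_s=y^{Z_s}B_s$, where $Z_s$ is the sum of the exponents of the shifts, and $B_s\in\mathrm{SL}_3(\dF_2[x])$ depends only on the elementary steps. The vector $B_sv_0$ is nonzero and has degree $\delta_s\in[0,H]$. All the exponents which occur lie in an interval of length less than $N$, so we may compute in $\dF_2[x^{\pm1}]^3$. Vectors of different degrees are independent, and therefore
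\begin{equation}\label{sandwich}
\#\{Z_s+\delta_s: s\text{ is a shift step}\}\le\dim W'\le3\big(2\max_{s\le t}|Z_s|+H+1\big).
\end{equation}
The increments of $Z$ are bounded by $\sqrt t$ and have variance of order $t$. By the invariance principle, $\max_{s\le t}|Z_s|\le\delta t$ with probability bounded from below. This gives the second estimate.

For the first, condition on the times and values of the elementary steps. This fixes the $\delta_s$. A sum of $j$ shift exponents has the form $x_1+rx_2+r^2x_3$. Except with probability exponentially small in $j$, each $x_i$ is a simple random walk with at least $j/4$ steps, and they are independent given these numbers of steps. Prescribing the sum determines $x_1$ modulo $r$; then, given $x_1$, it determines $x_2$ modulo $r$; and finally it determines $x_3$. Each value thus has probability at most $C(j^{-1/2}+r^{-1})^2j^{-1/2}$.

The sum of these bounds over $j\le t=r^4$ is bounded by an absolute constant. So the expected number of pairs of shift steps with $Z_s+\delta_s=Z_{s'}+\delta_{s'}$ is at most $C_0t$. With probability at least $3/4-o(1)$, this number is at most $4C_0t$ and there are at least $t/2$ shift steps. By Cauchy--Schwarz, the left-hand side of \eqref{sandwich} is then at least $t/(16C_0)$.
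\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
Take $\delta=c_0/48$, and $D$ so large that $4/D+9\gep\le c_0/8$ and $2\gep\log_2d\le1$. Set $\mathcal I=-\log_2P_n^t(e,X_t)$.

When $H\le2\gep t$, the sequence $(k_1,\dots,k_t)$ has probability at least $8^{-t}d^{-2\gep t}\ge2^{-4t}$, so that $\mathcal I\le4t+D\dim W$. By Lemma \ref{span}, $\mathcal I\le c_0Dt/4$ with probability bounded from below.

On the other hand, at most $2^{c_0Dt/2}$ elements of $G$ have probability larger than $2^{-c_0Dt/2}$. Given linear parts with $\dim W\ge3c_0t/4$, the walk falls in this set with probability at most $2^{-c_0Dt/4}$. By Lemma \ref{span}, $\mathcal I\ge c_0Dt/2$ with probability at least $1/2$. The two estimates give $\mathrm{Var}(\mathcal I)\ge ct^2$.
\end{proof}

\section{Anisotropic random walks: proof of Theorem \ref{th:aniso}}\label{sec:aniso}

\subsection{Notation and proof strategy}
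We may assume that $\cK$ is not empty. We write $a=a_\bp$ and $\fh=\fh(\bp)$. We single out a letter, called $1$, and take $1=1^*$ if the involution has a fixed point. In all cases at least two letters lie outside $\{1,1^*\}$.

We plant loops in a ball of a random Schreier graph. Loops reduce the entropy of a walk which meets them at a positive rate. Cycles met at a positive rate also raise the spectral radius \cite{AGV,LyP}, but for $\rho_\bq$ the relevant geodesics are weighted by $b_\bq^2$, whereas the $\bp$-walk follows geodesics weighted by $a$. For $\bq\ne\bp'$ these two weights are singular, and we place the loops where the first one does not see them. We then let the walk leave the planted region at a few levels, in the spirit of \cite{LS11}. Planting in near-Ramanujan graphs was used for another purpose in \cite{AGS}.

\subsection{Words which are typical for $\bp$}

\begin{lemma}\label{queue}
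There are $\gamma,A>0$, an integer $k$ and a function $Q:\cT\to[0,\infty)$ with $Q(e)=0$ such that:
\begin{itemize}
\item[(i)] $Q$ is $A$-Lipschitz on the tree;
\item[(ii)] $b_\bq(u)^2\le e^{Q(w)-\gamma|u|}a(u)$ for every $\bq\in\cK$, every $w$ and every suffix $u$ of $w$;
\item[(iii)] $\dE[Q(w\cX_k)]\le Q(w)-1$ whenever $Q(w)\ge2Ak$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the invariant law of the chain \eqref{markov}. The relative entropy rate of $\Pi_a$ with respect to $\Pi_{b_\bq^2}$ equals $\sum_if_i\log(a_i/b_{\bq,i}^2)$, as the other terms telescope. Since $d\ge3$, the matrix $\Pi_r$ determines the ratios of the numbers $r_j/(1+r_j)$, which sum to one, so it determines $r$. The rate is therefore positive for $\bq\ne\bp'$. By compactness it is at least $2\gamma$ on $\cK$, for some $\gamma>0$. Set
$$
\Psi(u):=\gamma|u|+\max_{\bq\in\cK}\log\frac{b_\bq(u)^2}{a(u)},\qquad Q(w):=\max\{\Psi(u):u\text{ is a suffix of }w\},
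$$
the empty suffix included. Then (ii) holds by definition. The function $\Psi$ is subadditive under concatenation, and adding a letter at either end changes it by at most some $A$. This gives (i). The letter frequencies of $\cX_k$ converge to $f$ and the speed is positive, so $\dE[\Psi(\cX_k)]\le-ck$ for large $k$.

Suppose that $j$ letters of $w$ are cancelled in the product $w\cX_k$. A suffix of $w\cX_k$ is either a suffix of $\cX_k$, or a suffix of what remains of $w$ followed by what remains of $\cX_k$. Thus
$$
Q(w\cX_k)\le\max\big(Ak,\ Q(w)+\Psi(\cX_k)+2Aj\big).
$$
If $Q(w)\ge2Ak$, the maximum is attained by the second term. We have $\dP(j\ge l)\le(\max_ia_i)^l$, so $\dE[j]$ is bounded, and (iii) holds for $k$ large.
\end{proof}

Set $Q_0=2Ak+A$ and $Q_1=Q_0+A(k+1)$. A \emph{candidate} is a nonempty word $w$ with $Q(w)\le Q_0$ whose last letter is not in $\{1,1^*\}$. By (iii) and (i), there is a constant $L_0$ such that every $w$ with $Q(w)\le Q_1$ is within distance $L_0$ of a candidate.

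\subsection{A tree with loops}
Let $L\ge3$ be a large constant, and let $M_0$ be a maximal set of candidates at mutual distance at least $L$. Let $J$ be an integer and $R$ a large multiple of $J$. The levels $g_j=jR/J$, $j\in[J]$, are called \emph{gates}. A word is \emph{open} if none of its letters in the positions $g_1,\dots,g_J$ is equal to $1$. Unless stated otherwise, constants do not depend on $J$ or $R$.

We define the set $M\subset M_0$ of \emph{marks} by induction on the level. A word $m\in M_0$ is a mark if it is open, if $|m|\le R$, if $|m|$ is at distance more than $5$ from the gates, and if $m$ is not a descendant of $m'1$ or $m'1^*$ for an earlier mark $m'$.

We modify the permutation of label $1$ by setting
$$
m\cdot1=m,\qquad (m1^*)\cdot1=m1\qquad\text{for } m\in M,
$$
and we modify its inverse accordingly. The transitions change only on the set $M^+=M\cup M1\cup M1^*$. Let $Z$ be the component of $e$ in the modified graph. It is a subtree of $\cT$ with a loop at each mark, and each of its vertices has a child in $Z$. Every other component is a tree with at most one loop.

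\begin{lemma}\label{norm}
If $L$ is large enough, then for every $\bq\in\cK$ the $\bq$-anisotropic walk on the modified graph has norm at most $\rho_\bq$.
\end{lemma}

\begin{proof}
Write $b=b_\bq$. On a connected component, the norm is $\limsup_tP^t(o,o)^{1/t}$ for any vertex $o$. By \eqref{green}, it is enough to show that the sum of $b(w)$ over the reduced words $w$ which fix $o$ is finite.

Consider $Z$. A nonempty such word follows a geodesic to a mark, turns around its loop one or more times, follows a geodesic to a different mark, and so on, before coming back to $o$. The turns around one loop have total weight at most $\beta=2b_1/(1-b_1)$, which is bounded on $\cK$. Let $B(m,m')=b(m^{-1}m')\ind_{\{m\ne m'\}}$, a finite symmetric matrix indexed by $M$. The sum converges as soon as $\beta\|B\|<1$. For the other components the same argument applies with $B=0$.

For $f\ge0$ on $M$, extended by zero, and $v\in\cT$, set $T_lf(v)=\sum_u b(u)f(vu)$. Here the sum runs over the words $u$ of length $l$ such that $vu$ is reduced. By Lemma \ref{queue}(ii) and \eqref{spheres}, the sum of $b(u)^2$ over those $u$ with $vu\in M$ is at most $2e^{Q_0-\gamma l}$. Each mark has at most one ancestor at distance $l$, so Cauchy--Schwarz gives $\|T_lf\|^2\le2e^{Q_0-\gamma l}\|f\|^2$. Grouping the pairs of marks according to their last common ancestor, we obtain
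$$
\langle f,Bf\rangle\le\sum_{l+l'\ge L}\langle T_lf,T_{l'}f\rangle\le2e^{Q_0}\sum_{l+l'\ge L}e^{-\gamma(l+l')/2}\,\|f\|^2 .
$$
The last sum tends to zero as $L\to\infty$.
\end{proof}

We fix $L$ accordingly, and denote by $(Y_t)$ the $\bp$-anisotropic walk on $Z$. By \eqref{compare}, its norm is at most some $\lambda<1$. Hence it visits a given vertex at distance $l$ with probability at most $\lambda^l/(1-\lambda)$, and it is within distance $l$ of its starting point at time $t$ with probability at most $d^{l+1}\lambda^t$. By first forcing a bounded number of steps away from the root, we deduce that
\begin{equation}\label{escape}
\text{from any $x\in Z$, with probability at least $c$, the walk only visits descendants of $x$.}
\end{equation}
The same holds on $\cT$.

\begin{lemma}\label{visits}
There are $c_1,c_2>0$ such that, for each $J$ and $R$ large enough, the walk started from $e$ visits $M$ at least $c_2R$ times before time $R$, with probability at least $c_1^J$.
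\end{lemma}

\begin{proof}
Let $\tau_j$ be the hitting time of level $g_j-1$, and $\tau_{J+1}=\infty$. Given the past at time $\tau_j$, by \eqref{escape}, the following has probability at least $c$: the walk steps to a child whose last letter is not $1$, and stays among the descendants of this child until $\tau_{j+1}$. So with probability at least $c^J$ it visits only open words.

If $Q(Y_s)>Q_1$, there is no mark within distance $k$ of $Y_s$, and the next $k$ steps are those of the walk on $\cT$. Thus
$$
\dE[Q(Y_{s+k})-Q(Y_s)\mid Y_s]\le-1+(Ak+1)\ind_{\{Q(Y_s)\le Q_1\}}.
$$
Since $Q\ge0$, Azuma's inequality shows that w.h.p.\ $Q(Y_s)\le Q_1$ for at least $cR$ times $s\le R/2$. Put $L_1=L_0+L$. By \eqref{escape}, the expected time spent within $L_1+5$ levels of a gate is $O(J)$, so w.h.p.\ this time is $o(R)$.

Let $x\in Z$ be open, with $Q(x)\le Q_1$ and $|x|\le R/2$, and more than $L_1+5$ levels away from the gates. Some $m\in M_0$ is within distance $L_1$ of $x$, and it is open. Either $m$ is a mark, or $m\notin Z$ and the geodesic from $x$ to $m$ contains a mark. So from $x$ the walk hits $M$ within $L_1$ steps with probability at least $c$. A second application of Azuma's inequality concludes the proof.
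\end{proof}

\begin{lemma}\label{loss}
There is $c_3>0$ such that the following holds. Fix $J$, and let $R\to\infty$ with $R\le t=O(R)$. The walk started from $e$ belongs at time $t$ to a deterministic set of size at most $e^{\fh t-c_3R}$, with probability at least $c_1^J/2$.
\end{lemma}

\begin{proof}
For $w=i_1\cdots i_l$ set $F(w):=\lim_{s\to\infty}\dE[\ell(w\cX_s)-\ell(\cX_s)]$. The letter $i_j$ is cancelled in the limit when $\xi$ begins with $i_l^*\cdots i_j^*$. Hence
$$
F(w)=\sum_{j=1}^l\ell(i_j)\Big(1-\frac{2a(i_j\cdots i_l)}{1+a_{i_j}}\Big).
$$
From this formula, $F-\ell$ is bounded, and for each child $wi$ of $w$,
$$
F(wi)-F(w)\ge\ell(i)\,\frac{1-a_i}{1+a_i}\ge c.
$$
From the definition, $\cP_\bp F-F$ is the constant $\lim_s\dE[\ell(\cX_{s+1})-\ell(\cX_s)]$, which equals $\fh$.

At a mark, the walk on $Z$ stays put instead of moving to one of the children $m1$, $m1^*$. Therefore
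$$
\dE[F(Y_{s+1})-F(Y_s)\mid Y_s]\le\fh-c\,\ind_M(Y_s).
$$
By Azuma's inequality and Lemma \ref{visits}, $\ell(Y_t)\le\fh t-cR$ with probability at least $c_1^J/2$. Finally, by \eqref{spheres}, for $x\ge1$ there are at most $Cxe^x$ words with $\ell(w)\le x$.
\end{proof}

\subsection{The finite graphs}
Let $R'=\lfloor\frac13\log_dn\rfloor$. In a random Schreier graph, the ball of radius $R'$ around a given vertex $o$ is w.h.p.\ a tree. The maps $\bq\mapsto\rho_{n,\bq}$ are uniformly Lipschitz. So (E4), applied to a countable dense set, provides a sequence $G'_n$ which satisfies $\fR(\bq)$ for all $\bq\in\Delta$ and contains such a ball. We identify this ball with the corresponding ball of $\cT$.

Set $\sigma=(1+\rho_\bp)/2$ and $R=J\lfloor\theta\log n/J\rfloor$. We choose $\theta>0$ so small that
\begin{equation}\label{theta}
R\le R'/3,\qquad R\le\frac{\log n}{\fh},\qquad d^{R}\big(\sigma^{R'/2}+n^{-1}\big)\le n^{-c}.
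\end{equation}
Let $G_n$ be obtained from $G'_n$ by performing the above modification inside the ball.

\begin{proposition}\label{raman}
The sequence $G_n$ satisfies $\fR(\bq)$ for every $\bq\in\cK$.
\end{proposition}

\begin{proof}
Let $P$ be the kernel of the $\bq$-walk on $G_n$. Let $\phi$ be the function of the distance to $o$ in $G_n'$ which equals $0$ up to $R+2$, equals $\pi/2$ from $R'-1$ on, and is affine in between. For $f$ of zero sum and unit norm, put $f_1=f\cos\phi$ and $f_2=f\sin\phi$. Then
$$
\langle f,Pf\rangle-\langle f_1,Pf_1\rangle-\langle f_2,Pf_2\rangle=\sum_{x,y}P(x,y)f(x)f(y)\big(1-\cos(\phi(x)-\phi(y))\big)=o(1).
$$
The function $f_1$ lives in the ball, so $|\langle f_1,Pf_1\rangle|\le\rho_\bq\|f_1\|^2$ by Lemma \ref{norm}. The function $f_2$ vanishes on $M^+$, so its quadratic form can be computed in $G'_n$. It agrees with $f$ outside a set of size $o(n)$, so its projection on the constants has norm $o(1)$. Hence $|\langle f_2,Pf_2\rangle|\le\rho_\bq\|f_2\|^2+o(1)$. As $\|f_1\|^2+\|f_2\|^2=1$, we get $\limsup\rho_{n,\bq}\le\rho_\bq$. The Alon--Boppana bound gives the converse.
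\end{proof}

\begin{proposition}\label{upper}
There are $c_4,C_4>0$ such that, for each $J$, each $\eta>0$ and $n$ large enough, the $\bp$-walk on $G_n$ satisfies $d_n(t)\le1-c_4$ at time $t=\lceil(1+\eta)\log n/\fh+C_4R/J\rceil$.
\end{proposition}

\begin{proof}
Call a vertex \emph{safe} if it is at distance at least $R'$ from $o$ in $G'_n$, or if it lies in the ball and has no descendant in $M^+$.

We first check that from any $x$, with probability at least $c$, the walk reaches a safe vertex within $C_4R/J$ steps. Outside $Z$, the only vertices which are not safe are the $m1$ and $m1^*$, and from these one step is enough. The vertices of level larger than $R-2$ are safe. For $x\in Z$ with $|x|\le R-2$, one of the levels $g_j-2$ lies in $[|x|,|x|+R/J]$. By \eqref{escape} and the estimate on the speed which precedes it, the walk hits this level within $CR/J$ steps with probability at least $c$. In two more steps it can read the letter $1$ in position $g_j$. The resulting word is not open, hence it is safe.

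Next, consider the walk on $G'_n$ from a safe vertex. With probability at least $c$ it reaches distance $R'$ from $o$ without visiting $M^+$, by \eqref{escape} on $\cT$. From there it needs at least $R'/2$ steps to hit $M^+$, and its $s$-step transition probabilities are at most $\sigma^s+1/n$. By \eqref{theta}, w.h.p.\ it does not hit $M^+$ up to time $t$. The walks on $G_n$ and $G'_n$ can be coupled to agree until $M^+$ is hit.

Thus the law at time $t$ of the walk on $G_n$ shares a mass at least $c$ with a mixture of laws of the walk on $G_n'$, all taken at times at least $(1+\eta)\log n/\fh$. By Theorem \ref{th:BL}, this mixture is at distance $o(1)$ from $\pi_n$. We conclude with \eqref{overlap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:aniso}]
The spectral statement is Proposition \ref{raman}. The map $w\mapsto o\cdot w$, computed with the permutations of $G_n$, sends the walk on $Z$ to the walk on $G_n$ started from $o$. Apply Lemma \ref{loss} at time $t=\lfloor(\log n+c_3R/2)/\fh\rfloor$. With probability at least $c_1^J/2$, the walk lies in a set of size $ne^{-c_3R/2}=o(n)$. Hence, with $\kappa=c_3\theta/5$ and $n$ large,
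$$
\Tm_{n,\bp}(c_1^J/3)\ge(1+2\kappa)\frac{\log n}{\fh}.
$$
The constant $\kappa$ does not depend on $J$. We take $\eta=\kappa/3$ and $J\ge3C_4\theta\fh/\kappa$ in Proposition \ref{upper}. The theorem follows with $\gep=\min(c_1^J/3,c_4/2)$.
\end{proof}

\end{document}
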